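\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\title[Nonradial blow-up for the Zakharov system]
{Finite-time blow-up for the planar Zakharov system with nonpositive
energy and a finite rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

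\begin{document}
\begin{abstract}
We study solutions of the two-dimensional Zakharov system that are
invariant under rotation by $2\pi/N$, $N\ge2$, and have mass below $N$
times that of the ground state. If the energy is negative, the solution
blows up in both time directions, and its lifespan is bounded in terms of
$N$, the mass, the energy and the sound speed alone. If the energy is zero,
it blows up in at least one direction or is a standing wave. Radial data of
any mass are a special case. The main new estimate shows that, wherever the
local mass is subcritical, the interaction energy is negligible on time
average, up to the kinetic energy of the ions.
\end{abstract}
\maketitle

\section{Introduction}

Langmuir waves in a planar plasma are modelled by the Zakharov system
\cite{Zakharov},
\begin{equation}\label{eq:zakharov}
 \begin{cases}
 i\partial_t\psi+\Delta\psi=n\psi,\\
 \partial_t n=-\diver v,\\
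 \partial_t v=-c_0^2\nabla(n+|\psi|^2),
 \end{cases}
 \qquad x\in\R^2 .
\end{equation}
The envelope $\psi$ is complex, the density $n$ is real, the velocity $v$
is a real gradient field, and $c_0>0$. The flow conserves
\[
 M=\norm\psi_2^2,\qquad
 E=\norm{\nabla\psi}_2^2+\int n|\psi|^2+\tfrac12\norm n_2^2
   +\tfrac1{2c_0^2}\norm v_2^2 .
\]
We use the local theory in the energy space $H^1\times L^2\times L^2$
\cite{BC,GTV}. Each datum generates a unique solution on a maximal interval
$(T_-,T_+)$. The solution depends continuously on the datum, higher
regularity persists, and the energy norm diverges at a finite endpoint.
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$, and put
$M_Q=\norm Q_2^2$. Weinstein's sharp inequality \cite{Weinstein} reads
\begin{equation}\label{eq:GN}
 \norm u_4^4\le\frac2{M_Q}\norm u_2^2\norm{\nabla u}_2^2
 \qquad(u\in H^1(\R^2)).
\end{equation}

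For the cubic Schr\"odinger equation, which is the formal limit
$c_0\to\infty$, negative energy forces finite-time blow-up. This is due to
Glassey \cite{Glassey} for finite variance, to Ogawa and Tsutsumi \cite{OT}
for radial data, and to X.~Liu \cite{XLiu} for all $H^1$ data. The last
proof relies on the positivity of a localized variance. For
\eqref{eq:zakharov}, the wave momentum destroys that positivity.

Merle \cite{Merle} showed that radial negative-energy solutions of
\eqref{eq:zakharov} blow up in finite or infinite time. The closest result
to ours is the theorem of J.~Liu \cite[Thm.~1.1]{JLiu}, who excluded the
second alternative, in dimensions two and three, by letting the radius of
the localized virial shrink to zero. The extension to nonradial data is
raised in \cite[Rem.~2.2]{CCS}. Glangetas and Merle \cite{GM1,GM2}
constructed self-similar blow-up solutions and proved global existence for
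$M\le M_Q$. Ghoul, Liu and Masmoudi \cite{GhLM} proved that the
small-parameter self-similar solutions are stable under nonradial
perturbations.

We weaken both hypotheses of the planar case of \cite{JLiu}, radiality and
strictly negative energy, and we obtain a uniform bound on the lifespan.
Let $O$ be the rotation by $2\pi/N$. A datum is \emph{$N$-symmetric} if,
for some $\gamma\in\R$,
\[
 \psi_0(Ox)=e^{i\gamma}\psi_0(x),\qquad n_0(Ox)=n_0(x),\qquad
 v_0(Ox)=Ov_0(x).
\]
A \emph{standing wave} is a solution $(e^{i\lambda t}u,-|u|^2,0)$ with
$\lambda\in\R$ and $u\in H^1$.

\begin{theorem}\label{thm:main}
Let $c_0>0$ and $N\ge2$. Suppose that
$(\psi_0,n_0,v_0)\in H^1\times L^2\times L^2$ is $N$-symmetric and
$M<NM_Q$.
\begin{enumerate}
\item[(i)] If $E<0$, then $T_-$ and $T_+$ are finite, and
\begin{equation}\label{eq:lifespan}
 T_+-T_-\le C\Bigl(\frac1{|E|}+\frac1{c_0|E|^{1/2}}\Bigr),
\end{equation}
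where $C$ depends only on $N$ and $M$.
\item[(ii)] If $E=0$, then at least one of $T_-,T_+$ is finite, or the
solution is a standing wave.
\end{enumerate}
\end{theorem}

Radial data, and vortex data $\psi_0=e^{ik\vartheta}f(r)$ with radial
$(n_0,v_0)$, are $N$-symmetric for every $N$. For them the theorem holds
without any restriction on the mass. The case $N=2$ covers even or odd
$\psi_0$, with even $n_0$ and odd $v_0$, up to twice the ground-state mass.
Standing waves have zero energy, so the exception in (ii) is necessary.

The symmetry is used only to bound the mass away from the origin. The
following statement assumes no symmetry and no bound on $M$.

\begin{theorem}\label{thm:local}
Let $0<m<M_Q$ and $0<\kappa\le1$. Suppose that an energy solution satisfies
\begin{equation}\label{eq:H}
 \int_{B(x,\kappa|x|)}|\psi(t)|^2\le m\qquad\text{for all }x\ne0,
\end{equation}
for every $t$ in a subinterval $\mathcal I$ of its lifespan.
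\begin{enumerate}
\item[(i)] If $E<0$, the length of $\mathcal I$ is at most the right side
of \eqref{eq:lifespan}, with $C=C(m,\kappa,M)$.
\item[(ii)] If $E=0$ and $\mathcal I=\R$, the solution is a standing wave.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:local}]
By uniqueness the solution stays $N$-symmetric. For $\kappa=\sin(\pi/N)$,
the $N$ balls $B(O^kx,\kappa|x|)$ are disjoint and carry equal masses.
Hence \eqref{eq:H} holds on the whole lifespan with $m=M/N$.
\end{proof}

\begin{remark}
The value $NM_Q$ is exactly the mass at which a copy of $Q$ can concentrate
at each point of an orbit away from the origin, so that \eqref{eq:H} can
fail. Finite groups raise thresholds in a similar way for Schr\"odinger
equations; see \cite{Inui}. We do not claim that the conclusions fail above
$NM_Q$. We do not settle the blow-up question for data without symmetry,
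and we prove nothing in dimension three.
\end{remark}

\subsection{Outline of the proof}

\paragraph{\textbf{The anisotropic defect.}}
We use a virial with multiplier $(1-\theta_R)x$, where $\theta_R$ vanishes
quadratically at the origin, as in \cite{JLiu,ND}. Its derivative contains
the energy, the positive term $\norm v_2^2$, and a localization defect. The
isotropic part of the defect has weight $\theta_R$ and is coercive under
\eqref{eq:H}. The anisotropic part has weight $\omega_R=x\cdot\nabla\theta_R$
and contains $\int\omega_Rn|\psi|^2$. Near the origin $\omega_R=2\theta_R$.
A stretched copy of $Q$ of mass above $\frac{\sqrt3}2M_Q$ then makes the
whole defect negative, so a fixed-time estimate of it cannot reach $M_Q$.

\paragraph{\textbf{Cavities of subcritical mass.}}
Section~\ref{sec:cavity} shows that such configurations are rare in time.
If the interaction energy is large, then $n$ concentrates in a cavity of
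some width $\ell$. For small $\ell$, either the ions move fast or the cavity
stays in place for a time much longer than $\ell$. A virial centered at the
cavity controls the second case. For large $\ell$ we use an interaction
Morawetz functional \cite{CKSTT}. Its use below the ground state, with a
multiplier averaged over many scales, follows Dodson \cite{Dodson} and
Dodson and Murphy \cite{DM}. We evaluate its two factors at different
times, which removes a cubic error caused by the wave momentum.

\paragraph{\textbf{The space-time estimate.}}
These arguments cost a large multiple of $|v|^2$, but only with a weight of
the size of $\omega_R$. Averaging $\theta_R$ over many scales makes that
weight uniformly small. We then apply the shrinking-radius idea of
\cite{JLiu} at both ends of a time interval. The resulting estimate has no
boundary terms and gives \eqref{eq:lifespan}. At zero energy we combine it
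with the variance to show that $v$ vanishes.

\section{The localized virial identity}\label{sec:virial}

Replacing the solution by
$(c_0^{-1}\psi,c_0^{-2}n,c_0^{-3}v)(c_0^{-2}t,c_0^{-1}x)$ sets the sound
speed equal to one. It preserves $M$ and \eqref{eq:H}, divides $E$ by
$c_0^2$, and multiplies the lengths of time intervals by $c_0^2$. We
therefore assume $c_0=1$. Write
\[
 \rho=|\psi|^2,\qquad j=\im(\bar\psi\nabla\psi),\qquad p=j+nv,
\]
so that $\partial_t\rho=-2\diver j$. The next lemma is Merle's local virial
identity \cite{Merle}. Here $\partial_r$ and $v_r$ denote radial components.

\begin{lemma}\label{lem:virial}
If $\chi\in C_c^\infty(\R^2)$ is radial, then every energy solution
satisfies
\begin{align}
 \frac{\dd}{\dd t}\int\chi\,x\cdot p
 ={}&2\int\chi\bigl(|\nabla\psi|^2+n\rho+\tfrac12n^2\bigr)
     -\tfrac12\int\rho\,\Delta\diver(\chi x)\notag\\
 &+\int(x\cdot\nabla\chi)
   \bigl(2|\partial_r\psi|^2+n\rho+\tfrac12n^2+v_r^2-\tfrac12|v|^2\bigr).
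 \label{eq:virial}
\end{align}
The same holds with any other center.
\end{lemma}

\begin{proof}
For smooth solutions, the equations and $\partial_1v_2=\partial_2v_1$ give
\begin{align*}
 \partial_tj&=-2\diver\re(\nabla\bar\psi\otimes\nabla\psi)
              +\tfrac12\nabla\Delta\rho-\rho\nabla n,\\
 \partial_t(nv)&=-\diver(v\otimes v)+\tfrac12\nabla(|v|^2-n^2)-n\nabla\rho .
\end{align*}
Add these and test against $\chi x$, whose Jacobian is
$\chi I+(x\cdot\nabla\chi)\,x\otimes x/|x|^2$. Both the virial and the right
side of \eqref{eq:virial} are continuous on the energy space, so the
identity extends by approximation.
\end{proof}

Fix a smooth concave function $f_0$ on $[0,\infty)$ with $f_0(s)=2s$ near
zero and $f_0(s)=1$ for $s\ge1$. For an integer $J\ge1$, chosen in
Section~\ref{sec:shrinking}, and for $R>0$, define
\[
 \theta_R(x)=\frac1J\sum_{k=0}^{J-1}f_0\Bigl(\frac{4^k|x|^2}{R^2}\Bigr),
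 \qquad \omega_R=x\cdot\nabla\theta_R,\qquad F_R=(1-\theta_R)x .
\]
Both $F_R$ and $\omega_R$ vanish for $|x|\ge R$. Concavity and summation of
a geometric series give, with an absolute constant $C_0$,
\begin{equation}\label{eq:weights}
 0\le\omega_R\le2\theta_R,\qquad
 \omega_R+|x||\nabla\omega_R|\le C_0\min\{\theta_R,1/J\}.
\end{equation}
We always take $J\ge C_0$, so that $\omega_R\le1$. The weight $\theta_R$ is
comparable to $\min\{1,|x|^2/R^2\}$, with constants depending on $J$. Set
\[
 Y_R=-\int F_R\cdot p,\qquad D_R=\int\theta_R\bigl(|\nabla\psi|^2+n^2\bigr).
\]
In this section constants may depend on $m,\kappa,M$. Dependence on $J$ is
shown by a subscript. Since $|F_R|/R+|\partial_RF_R|\le C_J\theta_R^{1/2}$,
\begin{equation}\label{eq:dual}
 \frac{|Y_R|}R+|\partial_RY_R|\le C_JD_R^{1/2}\bigl(1+\norm v_2\bigr).
\end{equation}

\begin{lemma}\label{lem:fixed}
At any time at which \eqref{eq:H} holds, and for all $R>0$,
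\begin{gather}
 \int\theta_R\rho^2\le\frac{2m'}{M_Q}\int\theta_R|\nabla\psi|^2+C_JR^{-2},
 \label{eq:localGN}\\
 \partial_tY_R\ge-2E+\tfrac12\norm v_2^2+c_1D_R-C_JR^{-2}
                 -\Bigl|\int\omega_Rn\rho\Bigr| .\label{eq:fixed}
\end{gather}
Here $m'=(m+M_Q)/2$, and $c_1>0$ is independent of $J$.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\mathbb C$. The measure $\dd\mu(a)=|a|^{-2}\dd a$ is
invariant under multiplication and inversion. For small $\eps<\kappa$,
choose $\chi\in C_c^\infty(B(1,\eps))$ with $0\le\chi\le1$ and
$0<\int\chi^2\dd\mu\le(1+\eps)\int\chi^4\dd\mu$. The function
$\chi_a(x)=\chi(x/a)$ is supported in $B(a,\eps|a|)$. By \eqref{eq:GN} and
\eqref{eq:H},
\[
 \int\chi_a^4\rho^2\le\frac{2m}{M_Q}
 \int\bigl(\chi_a^2|\nabla\psi|^2-\rho\,\chi_a\Delta\chi_a\bigr).
\]
Multiply by $\theta_R(a)$ and integrate against $\dd\mu(a)$. By
\eqref{eq:weights}, $\theta_R(a)=(1+O(\eps))\theta_R(x)$ on the support of
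$\chi_a$, uniformly in $J$. For small $\eps$ we obtain \eqref{eq:localGN}
with remainder $C\int\theta_R|x|^{-2}\rho\le C_JR^{-2}$.

Next take $\chi=1-\theta_R$ in \eqref{eq:virial}. Using the definition of
$E$ and $0\le\omega_R\le1$, we get
\[
 \partial_tY_R\ge-2E+\tfrac12\norm v_2^2
 +2\int\theta_R\bigl(|\nabla\psi|^2+n\rho+\tfrac12n^2\bigr)
 +\int\omega_Rn\rho-C_JR^{-2}.
\]
For $0<q<1$,
\begin{equation}\label{eq:young}
 n\rho+\tfrac12n^2\ge\tfrac{1-q}2\,n^2-\tfrac1{2q}\,\rho^2 .
\end{equation}
Choosing $q\in(m'/M_Q,1)$ and applying \eqref{eq:localGN} gives
\eqref{eq:fixed}.
\end{proof}

\section{The interaction energy at subcritical mass}\label{sec:cavity}

Let $B$ be a ball of radius $r$, and let $I$ be a compact interval of length
$r(1+r)$. We write $kB$ and $kI$ for their concentric dilates, and assume
that $3I$ lies in the lifespan. Define
\[
 \cM(t)=\int_{4B}\rho,\qquad
 \cE(t)=\int_{4B}\bigl(|\nabla\psi|^2+n^2+r^{-2}\rho\bigr),\qquad
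 \cV(t)=\int_{4B}|v|^2 .
\]
Let $\Pi(t)$ be the supremum of $|\int\zeta n\rho|$ over Lipschitz functions
$\zeta$ that vanish outside $B$ and satisfy $|\zeta|\le1$ and
$|\nabla\zeta|\le1/r$. All four quantities are continuous in time.

\begin{proposition}\label{prop:cavity}
Suppose that $\cM\le m<M_Q$ on $3I$. For every $\eps>0$ there is $C_\eps$,
depending only on $\eps$ and $m$, such that
\begin{equation}\label{eq:cavity}
 \int_I\Pi\dd t\le
 \int_{3I}\bigl(\eps\,\cE+C_\eps\cV+C_\eps r^{-2}\cM\bigr)\dd t .
\end{equation}
\end{proposition}

We may assume $m\ge M_Q/2$. In this section implicit constants depend only
on $m$ and on any displayed subscript. The Cauchy--Schwarz inequality and
the Gagliardo--Nirenberg inequalities, applied after a cutoff, give
\begin{equation}\label{eq:basic}
 \begin{gathered}
 \norm j_{L^1(4B)}\le(\cM\cE)^{1/2},\qquad
 \norm\rho_{L^2(3B)}^2\lesssim\cM\cE,\\
 \norm\rho_{L^3(3B)}\lesssim\cE^{2/3},\qquad
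 \Pi\lesssim\cM^{1/2}\cE .
 \end{gathered}
\end{equation}
Put $k=|j|^2/\rho$, with $k=0$ where $\rho=0$. Then
$|\nabla\psi|^2=|\nabla|\psi||^2+k$ almost everywhere.

Fix a smooth radial function $0\le\chi_0\le1$, equal to one on $B(0,1)$ and
supported in $B(0,2)$. For an integer $L\ge1$ and $\ell>0$, set
\[
 \chi(x)=\frac1L\sum_{i=0}^{L-1}\chi_0\Bigl(\frac x{2^i\ell}\Bigr),\qquad
 U(t,z)=\int\chi(x-z)\,(x-z)\cdot p(t,x)\dd x .
\]
Write $U=U^s+U^w$ for the contributions of $j$ and $nv$.

\begin{lemma}\label{lem:centered}
If $z\in2B$, $2^L\ell\le r$ and $t\in3I$, then
\begin{gather}
 |U^s|\le2^L\ell\,(\cM\cE)^{1/2},\qquad
 |U^w|\le2^L\ell\,(\cE\cV)^{1/2},\label{eq:Usize}\\
 \partial_tU\ge2\int\chi(x-z)k\dd x+c\int_{B(z,\ell)}n^2
        -\frac CL\bigl(\cE+\cV+\ell^{-2}\bigr),\label{eq:Udot}
\end{gather}
where $c,C>0$ depend only on $m$.
\end{lemma}

\begin{proof}
The function $\chi(\cdot-z)$ is supported in $B(z,2^L\ell)\subset3B$, which
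gives \eqref{eq:Usize}. Translate $z$ to the origin, and let $\chi_i$ be the
summands of $L\chi$. Their gradients are supported in disjoint annuli. Hence
$|x||\nabla\chi|\lesssim1/L$ and $|\Delta\diver(\chi x)|\lesssim1/(L\ell^2)$.
By \eqref{eq:virial} and \eqref{eq:basic},
\[
 \partial_tU\ge2\int\chi\bigl(k+|\nabla|\psi||^2+n\rho+\tfrac12n^2\bigr)
 -\frac CL\bigl(\cE+\cV+\ell^{-2}\bigr).
\]
Apply \eqref{eq:GN} to each $\chi_i|\psi|$. Since $\chi_i^2\le\chi_i$, and
since $\chi_i-\chi_i^4$ is supported in the $i$th annulus, averaging over
$i$ gives
\[
 \int\chi\rho^2\le\frac{2m}{M_Q}\int\chi|\nabla|\psi||^2
                 +\frac CL\bigl(\cE+\ell^{-2}\bigr).
\]
Now use \eqref{eq:young} with $q=m/M_Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cavity}]
We choose $\delta\in(0,1)$ small, then $L$ large, and then $K\ge2^{L+1}$
large. Thus
\[
 \eta=L^{-1}+2^LK^{-1}
\]
is as small as we wish in terms of $\delta$. With a sufficiently large
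constant $C_{L,K}$, put
\[
 \cR=\int_{3I}\bigl(\eta\,\cE+C_{L,K}(\cV+r^{-2}\cM)\bigr)\dd t .
\]

\smallskip\noindent\emph{Step 1. Exceptional times.}
Let $\ell(t)=\delta\,\cE(t)^{-1/2}\in(0,\infty]$. Let $\varphi$ be an even
mollifier supported in $B(0,1)$, and let
$\varphi_\ell=\ell^{-2}\varphi(\cdot/\ell)$. Suppose that
$\ell=\ell(t)\le r$, and put $f=\zeta\rho$ with $\zeta$ as in the definition
of $\Pi$. Then $\norm{\nabla f}_1\lesssim\cE^{1/2}$, so
$\norm{f-\varphi_\ell*f}_1\lesssim\delta$. Interpolation with the $L^3$
bound in \eqref{eq:basic} gives
$\norm{f-\varphi_\ell*f}_2\lesssim\delta^{1/4}\cE^{1/2}$. Hence
\[
 \Pi\le C_1\delta^{1/4}\cE+\int_B|\varphi_\ell*n|\,\rho .
\]
Define the compact set
\[
 \cB=\{t\in I:\ \Pi(t)\ge2C_1\delta^{1/4}\cE(t),\ \ \ell(t)\le r/K\}.
\]
If $\ell(t)>r/K$, then \eqref{eq:basic} gives
$\Pi\lesssim\delta\cE+\delta^{-1}\cM\cE\le\delta\cE+K^2r^{-2}\cM$. Therefore
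\[
 \Pi\lesssim\delta^{1/4}\cE+K^2r^{-2}\cM\quad\text{on }I\setminus\cB .
\]
Since $\Pi\lesssim\cE$ everywhere, it suffices to prove
\begin{equation}\label{eq:goal}
 \int_\cB\cE\dd t\lesssim_\delta\cR .
\end{equation}
For $t\in\cB$ and $\ell=\ell(t)$ we have
\begin{equation}\label{eq:bad}
 \int_B|\varphi_\ell*n(t)|\,\rho(t)\gtrsim_\delta\ell^{-2}.
\end{equation}
Let $\cB_1$ and $\cB_2$ be the parts of $\cB$ on which $\ell(t)\le1$ and
$\ell(t)>1$, respectively.

\smallskip\noindent\emph{Step 2. Narrow cavities.}
Fix $t\in\cB_1$, and put $\ell=\ell(t)$ and
$S_t=(t-K\ell,t+K\ell)\subset3I$. By \eqref{eq:bad} there is $z\in B$ with
$|\varphi_\ell*n(t,z)|\gtrsim_\delta\ell^{-2}$. For $t'\in S_t$, the equation
$\partial_tn=-\diver v$ gives
\[
 |\varphi_\ell*n(t',z)-\varphi_\ell*n(t,z)|
 \lesssim\ell^{-2}\int_{S_t}\cV^{1/2}.
\]
Also $|\varphi_\ell*n(t',z)|\lesssim\ell^{-1}\norm{n(t')}_{L^2(B(z,\ell))}$.
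Consequently
\[
 \ell^{-2}\lesssim_\delta\int_{B(z,\ell)}n(t')^2
             +\ell^{-2}|S_t|\int_{S_t}\cV\qquad(t'\in S_t).
\]
Multiply this by $1-|t'-t|/(K\ell)$ and integrate over $S_t$. Estimate the
first term on the right by \eqref{eq:Udot}, integrate by parts in time, and
use \eqref{eq:Usize}. Since $\cM\lesssim1\le\ell^{-2}$, we obtain
\[
 |S_t|\,\ell^{-2}\lesssim_\delta
 \eta\int_{S_t}\bigl(\cE+\cV+\ell^{-2}\bigr)+K^2\int_{S_t}\cV .
\]
For small $\eta$ the term $\eta|S_t|\ell^{-2}$ is absorbed, leaving
\begin{equation}\label{eq:heavy}
 |S_t|\,\ell(t)^{-2}\lesssim_\delta\int_{S_t}\bigl(\eta\,\cE+K^2\cV\bigr).
\end{equation}

We select intervals, shortest first. Let $t_1$ minimize $\ell$ on $\cB_1$,
and remove every $t$ for which $S_t$ meets $S_{t_1}$. Repeat on the
remaining compact set. Since $\ell$ is bounded below, the process stops, and
the selected intervals $S_{t_i}$ are disjoint. A time $t$ removed at stage
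$i$ satisfies $\ell(t)\ge\ell(t_i)$ and $|t-t_i|\le2K\ell(t)$. Thus
\[
 \int_{\cB_1}\frac{\dd t}{\ell(t)^2}
 \le\sum_i\int_\R\min\Bigl\{\frac1{\ell(t_i)^2},\frac{4K^2}{|t-t_i|^2}\Bigr\}\dd t
 =4\sum_i\frac{|S_{t_i}|}{\ell(t_i)^2}.
\]
Since $\cE\le\ell^{-2}$, \eqref{eq:heavy} gives
$\int_{\cB_1}\cE\lesssim_\delta\cR$.

\smallskip\noindent\emph{Step 3. Wide cavities.}
Assume that $\cB_2$ is nonempty, so that $r\ge K\ge1$. Put
\[
 \ell_0=2r/K,\qquad \tau=\eta\ell_0,
\]
and define $\chi$ and $U$ with $\ell=\ell_0$. Note that
$2^L\ell_0\le\min\{r,2\eta r\}$. In this step an overline denotes the time
average over $[t-\tau,t+\tau]$. Choose smooth cutoffs $g(z)$ and $w(t)$ with
values in $[0,1]$, equal to one on $B$ and $I$, supported in $2B$ and $2I$,
and satisfying $|\nabla g|\lesssim r^{-1}$ and $|w'|\lesssim r^{-2}$. Define
\begin{align*}
 \cK&=\iiint w(t)g(z)\chi(x-z)\,\bar\rho(t,z)\,k(t,x)\dd x\dd z\dd t,\\
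 \cD&=\iint w(t)g(z)\,\bar\rho(t,z)\int_{B(z,\ell_0)}n(t,x)^2\dd x\dd z\dd t .
\end{align*}
We claim that $\cD\lesssim\cR$. Integrating the time derivative of
$w\int g\bar\rho\,U\dd z$ gives $A_1+A_2+A_3+A_4=0$, where
\begin{alignat*}{2}
 A_1&=\iint wg\,\bar\rho\,\partial_tU,&\qquad
 A_2&=\iint w'g\,\bar\rho\,U,\\
 A_3&=\iint wg\,(\partial_t\bar\rho)\,U^w,&
 A_4&=\iint wg\,(\partial_t\bar\rho)\,U^s .
\end{alignat*}
By \eqref{eq:Udot}, $A_1\ge2\cK+c\cD-C\cR$. By \eqref{eq:Usize}, together
with $r\ge1$ and $r^{-2}\cM\le\cE$,
\[
 |A_2|\lesssim\frac\eta r\int_{3I}\cE^{1/2}(\cM+\cV)^{1/2}\lesssim\cR .
\]
The time average gives
$\norm{\partial_t\bar\rho}_{L^1(2B)}\lesssim1/\tau$. Hence
\[
 |A_3|\lesssim\frac{2^L}\eta\int_{3I}(\cE\cV)^{1/2}\lesssim\cR .
\]

In $A_4$ we use $\partial_t\bar\rho=-2\diver\bar j$ and integrate by parts
in $z$. The term containing $\nabla g$ is $O(\eta\int_{3I}\cE)$ by
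\eqref{eq:basic} and \eqref{eq:Usize}. The Jacobian of $\chi x$ is
$\chi I+O(1/L)$, so
\[
 A_4=-2\iiint w(t)g(z)\chi(x-z)\,\bar j(t,z)\cdot j(t,x)\dd x\dd z\dd t+O(\cR).
\]
For every $t'\in[t-\tau,t+\tau]$,
\[
 2|j(t',z)||j(t,x)|\le\rho(t',z)k(t,x)+\rho(t,x)k(t',z).
\]
The first term on the right contributes $\cK$. In the second, exchange
$(t,x)$ and $(t',z)$. This gives $\cK$ with $w(t)g(z)$ replaced by
$w(t')g(x)$. For $|t-t'|\le\tau$ and $|x-z|\le2^L\ell_0$, the difference of
these two weights is $O(\eta)$, and it vanishes unless $x,z\in3B$ and
$t,t'\in3I$. Since $k\le|\nabla\psi|^2$, we conclude that
$A_4\ge-2\cK-C\cR$. The terms $\pm2\cK$ cancel, which proves the claim.

Now fix $t\in\cB_2$, and set
\[
 G(z)=\int\chi_0\bigl(2(x-z)/\ell_0\bigr)\,n(t,x)^2\dd x .
\]
Since $\ell=\ell(t)\le\ell_0/2$, we have
$|\varphi_\ell*n|\lesssim\ell^{-1}G^{1/2}$. By \eqref{eq:bad} and
Cauchy--Schwarz,
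\[
 \cE(t)\lesssim_\delta\int g\rho(t)\,G .
\]
Moreover $|\nabla(gG)|\lesssim\cE(t)/\ell_0$ and $\cE(t)\le1$. The
continuity equation and \eqref{eq:basic} therefore give
\[
 \Bigl|\int g\,(\rho-\bar\rho)(t)\,G\Bigr|
 \lesssim\frac{\cE(t)}{\ell_0}\int_{t-\tau}^{t+\tau}\cE^{1/2}
 \lesssim\eta\bigl(\cE(t)+\bar\cE(t)\bigr).
\]
Integrate over $\cB_2$ and use $G(z)\le\int_{B(z,\ell_0)}n^2$. This yields
\[
 \int_{\cB_2}\cE\lesssim_\delta\cD+\eta\int_{3I}\cE\lesssim\cR .
\]
Together with Step~2, this proves \eqref{eq:goal}.
\end{proof}

\section{Exclusion of global negative-energy solutions}\label{sec:shrinking}

Let $[a,b]$ be a compact subinterval of the lifespan on which \eqref{eq:H}
holds, and put $d(t)=\min\{t-a,b-t\}$. For $0<\nu\le1$, define $R(t)\ge0$ by
\begin{equation}\label{eq:radius}
 R+\tfrac12R^2=\nu\,d(t).
\end{equation}
Then $R(a)=R(b)=0$ and $|R'|=\nu/(1+R)$. The radius moves at a constant
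speed when it is small, and parabolically when it is large.

\begin{proposition}\label{prop:apriori}
There are $J$, $\nu$, $c>0$ and $C$, depending only on $m,\kappa,M$, such
that, with $R=R(t)$,
\begin{equation}\label{eq:apriori}
 \int_a^bR^2\bigl(-2E+cD_R+c\norm v_2^2\bigr)\dd t\le C(b-a).
\end{equation}
\end{proposition}

\begin{proof}
Take a Whitney cover of $\R^2\setminus\{0\}$ by balls $B_i=B(x_i,r_i)$,
where $r_i=\kappa|x_i|/40$ and the balls $4B_i$ have bounded overlap. Let
$\zeta_i$ be a subordinate partition of unity with
$|\nabla\zeta_i|\lesssim1/r_i$. By \eqref{eq:H}, each $4B_i$ carries mass at
most $m$.

For each $i$, divide the time axis into intervals $I$ of length
$r_i(1+r_i)$. Retain the pairs $(i,I)$ for which
$\zeta_i\omega_{R(t)}\not\equiv0$ at some $t\in I\cap(a,b)$. For such a
pair and such a time, $r_i\le R(t)/20$. Every $t'\in3I$ then satisfies
\[
 |t'-t|\le2r_i(1+r_i)\le\tfrac1{10}\,d(t).
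\]
Thus $3I\subset(a,b)$, and $R$ varies by a bounded factor on $3I$. By
\eqref{eq:weights}, the function
\[
 h(t,x)=R(t)^2\min\{\theta_{R(t)}(x),1/J\}
\]
is comparable to a constant $h_{i,I}$ on $3I\times4B_i$, uniformly in $J$
and $\nu$. For $t\in I$, the function $R^2\omega_R\zeta_i/h_{i,I}$ is a
bounded multiple of a test function in the definition of $\Pi$.

Multiply \eqref{eq:cavity} by $h_{i,I}$ and sum over the retained pairs.
With a constant $C$ independent of $\eps$, $J$ and $\nu$, we get
\begin{align*}
 \int_a^bR^2\Bigl|\int\omega_Rn\rho\Bigr|\dd t
 &\le C\int_a^b\!\!\int h\Bigl(\eps\bigl(|\nabla\psi|^2+n^2\bigr)
      +C_\eps\bigl(|v|^2+|x|^{-2}\rho\bigr)\Bigr)\\
 &\le\int_a^bR^2\Bigl(C\eps D_R+\frac{CC_\eps}J\norm v_2^2\Bigr)\dd t
      +C_{\eps,J}(b-a).
\end{align*}
Choose $\eps$ so that $C\eps\le c_1/2$. Then choose $J\ge C_0$ so that
$CC_\eps/J\le1/4$. By \eqref{eq:fixed},
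\begin{equation}\label{eq:partial}
 \int_a^bR^2\partial_tY_R\dd t\ge
 \int_a^bR^2\bigl(-2E+\tfrac{c_1}2D_R+\tfrac14\norm v_2^2\bigr)\dd t
 -C_J(b-a).
\end{equation}

By \eqref{eq:dual}, the function $R(t)^2Y_{R(t)}(t)$ is Lipschitz on $[a,b]$
and vanishes at both ends. Therefore
\begin{align*}
 \int_a^bR^2\partial_tY_R\dd t
 &=-\int_a^bR^2R'\Bigl(\frac{2Y_R}R+\partial_RY_R\Bigr)\dd t\\
 &\le C_J\nu\int_a^b\Bigl(R^2D_R+R^2\norm v_2^2+\frac{R^2}{(1+R)^2}\Bigr)\dd t .
\end{align*}
For small $\nu$, this and \eqref{eq:partial} give \eqref{eq:apriori}.
\end{proof}

From now on $J$ and $\nu$ are fixed, and constants depend only on
$m,\kappa,M$.

\begin{proof}[Proof of Theorem~\ref{thm:local}\textup{(i)}]
Let $[a,b]\subset\mathcal I$ and $T=b-a$. On the middle third of $[a,b]$,
\eqref{eq:radius} gives $R^2\gtrsim\min\{T^2,T\}$. Since $E<0$,
\eqref{eq:apriori} yields $|E|\min\{T^2,T\}\lesssim1$. Hence
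$T\lesssim|E|^{-1}+|E|^{-1/2}$. Undoing the normalization $c_0=1$ gives the
stated bound.
\end{proof}

\section{Rigidity at zero energy}

\begin{proof}[Proof of Theorem~\ref{thm:local}\textup{(ii)}]
Fix $t_0\in\R$. For $R_0\ge1$, apply \eqref{eq:apriori} on
$[t_0-2R_0^2,t_0+2R_0^2]$. On the middle half, $R(t)$ is comparable to
$R_0$. Since $E=0$,
\begin{equation}\label{eq:zero}
 \int_{|t-t_0|\le R_0^2}\bigl(D_{R_0}+\norm v_2^2\bigr)\dd t\lesssim1 .
\end{equation}

\smallskip\noindent\emph{Step 1. The virial is almost increasing.}
Fix $A\ge1$, and put $R=AR_0$ and $\tau=R_0^2/A^2$. Below, $o(1)$ refers to
$R_0\to\infty$ with $A$ and $t_0$ fixed. Let
$\sigma(t)=\int\theta_{R_0}\rho$. Dominated convergence gives
$\sigma(t_0)=o(1)$. The continuity equation gives
$|\sigma'|\lesssim R_0^{-1}D_{R_0}^{1/2}$. By \eqref{eq:zero},
\[
 \sigma(t)\lesssim A^{-1}+o(1)\qquad(t_0\le t\le t_0+\tau).
\]
On $\{|x|\le R_0\}$ we have $\omega_R\lesssim A^{-2}\theta_{R_0}$, and we use
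\eqref{eq:localGN}. On $\{|x|>R_0\}$ we have $\theta_{R_0}=1$, and we apply
\eqref{eq:GN} to $\theta_{R_0}\psi$. Together these give
\[
 \int\omega_R|n|\rho\lesssim
 \bigl(A^{-2}+\sigma^{1/2}\bigr)\bigl(D_{R_0}+R_0^{-2}\bigr).
\]
Inserting this into \eqref{eq:fixed} and using \eqref{eq:zero}, we find
\begin{equation}\label{eq:almost}
 Y_R(t)\ge Y_R(t_0)-CA^{-1/2}-o(1)\qquad(t_0\le t\le t_0+\tau).
\end{equation}

\smallskip\noindent\emph{Step 2. The velocity vanishes.}
Let $\Phi_R$ be the radial function with $\nabla\Phi_R=F_R$ and
$\Phi_R(0)=0$. Then $0\le\Phi_R\le\frac12\min\{|x|,R\}^2$. The localized
variance $W=\int\Phi_R\rho$ satisfies
\[
 W\ge0,\qquad W(t_0)=o(R^2),\qquad W'=-2Y_R-2\int nF_R\cdot v .
\]
Since $|F_R|\lesssim R\theta_R^{1/2}$ and $D_R\le D_{R_0}$, \eqref{eq:zero}
bounds the integral of the last term over $[t_0,t_0+\tau]$ by $CR$. Thus
\eqref{eq:almost} implies
\[
 0\le W(t_0+\tau)\le o(R^2)-2\tau\bigl(Y_R(t_0)-CA^{-1/2}-o(1)\bigr)+CR .
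\]
Divide by $\tau=R^2/A^4$. Letting $R\to\infty$ and then $A\to\infty$ gives
$\limsup_{R\to\infty}Y_R(t_0)\le0$.

The reversed solution $(\overline{\psi(-t)},n(-t),-v(-t))$ satisfies the
same hypotheses, and reversal changes the sign of $Y_R$. Hence $Y_R(t)\to0$
as $R\to\infty$, for every $t$. Integrate \eqref{eq:fixed} over any bounded
time interval and let $R\to\infty$. The term containing $\omega_R$ tends to
zero by dominated convergence. It follows that $v\equiv0$. The wave
equations now show that $n$ is independent of time and that $n=-\rho$.

\smallskip\noindent\emph{Step 3. There is only one frequency.}
The potential $\rho$ lies in $L^{3/2}\cap L^2$. Thus $H=-\Delta-\rho$ is
self-adjoint on $H^2$ and bounded below, and $\psi(t)=e^{-itH}\psi_0$. Both
$|\psi(t)|$ and $\norm{\nabla\psi(t)}_2^2=\frac12\norm\rho_2^2$ are
independent of time, so the orbit is precompact in $L^2$. By the RAGE
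theorem, $\psi_0=\sum_\alpha u_\alpha$, where
$Hu_\alpha=\lambda_\alpha u_\alpha$ and the $\lambda_\alpha$ are distinct.

Koch and Tataru \cite{KT} proved that a Schr\"odinger operator on $\R^2$
with potential in $L^{3/2}$ has no positive eigenvalue. The
$\lambda_\alpha$ therefore form a bounded set. It follows that $\psi(t)$
extends to an entire function of $t$ of exponential type, with values in
$H^2\subset C_b(\R^2)$.

For fixed $x$, the function $f(t)=\psi(t,x)$ satisfies
$f(t)\overline{f(\bar t)}=|\psi_0(x)|^2$ on $\R$, and hence on $\mathbb C$.
So $f$ either vanishes identically or has no zeros. By Hadamard's
factorization theorem it is a constant multiple of a single exponential.
Since
\[
 u_\alpha(x)=\lim_{T\to\infty}\frac1T\int_0^Te^{i\lambda_\alpha t}f(t)\dd t,
\]
at most one $u_\alpha$ is nonzero at each point. If $u_\alpha\not\equiv0$,
every other component therefore vanishes on a nonempty open set. As $\rho$
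is bounded, unique continuation shows that these components vanish
identically. Hence the solution is a standing wave.
\end{proof}

\end{document}
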